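\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RZ}{\mathbb R\mathcal Z}

\begin{document}

\title[Small covers and products of spheres]
{Small covers, infra-solvmanifolds and products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Small cover, real moment-angle manifold, real Bott manifold,
infra-solvmanifold, minimal non-face}

\begin{abstract}
A short and elementary proof is given of a theorem of Kuroki, Masuda and Yu:
among small covers and real moment-angle manifolds, the only ones homeomorphic
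to infra-solvmanifolds are, up to diffeomorphism, real Bott manifolds and flat
tori respectively. We embed every real moment-angle manifold in a product of
spheres by an explicit formula. Under the hypothesis of the theorem, a count of
dimensions shows that this embedding is the required diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Davis and Januszkiewicz~\cite{DJ} attached to every $n$-dimensional simple
convex polytope $P$ with $m$ facets a closed $n$-manifold $\RZ_P$ with a
$(\Z_2)^m$-action, now called its \emph{real moment-angle manifold}. The
\emph{small covers} over $P$ are the quotients of $\RZ_P$ by freely acting
subgroups of order $2^{m-n}$. We give $\RZ_P$ its usual smooth structure as an
intersection of quadrics, and a small cover the quotient structure. These are
the equivariant smooth structures constructed in~\cite[Section~3]{KMY}; other
choices are discussed in Remarks~\ref{Rem:Smooth} and~\ref{Rem:Exotic}. Our
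purpose is to give a simpler proof of the following result,
which is~\cite[Theorem~1.1]{KMY}.

\begin{thm}[Kuroki--Masuda--Yu]\label{Thm:Main}
Let $P$ be a simple convex $n$-polytope.
\begin{itemize}
\item[(i)] Suppose $\RZ_P$ is homeomorphic to an infra-solvmanifold. Then $P$
is combinatorially an $n$-cube, and $\RZ_P$ is diffeomorphic to the flat torus
$T^n=(S^1)^n$ \textup{(see Corollary~\ref{Cor:Torus})}.
\item[(ii)] Every small cover over $P$ that is homeomorphic to an
infra-solvmanifold is diffeomorphic to a real Bott manifold
\textup{(see Corollary~\ref{Cor:Bott})}.
\end{itemize}
\end{thm}

The proof in~\cite{KMY} has two stages. The first determines $P$. It uses the
asphericity criterion of~\cite{DJS}, descends to the $2$-faces by means of
right-angled Coxeter groups, and recognizes the cube from its $2$-faces. The
later characterizations of products of simplices by Yu and Masuda~\cite{YM}
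also go through $2$-faces. The second stage produces the diffeomorphism. It
rests on the classification of small covers over cubes~\cite{CMS}, on Davis's
theory of normal systems~\cite{Davis78}, and on the theorem of
Wiemeler~\cite{Wiem} and Davis~\cite{Davis14} that combinatorially equivalent
simple polytopes are diffeomorphic.

We use none of these results. Both stages are carried out with the single map
\[
 \Phi(x)=\bigl(x_J/|x_J|\bigr)_J
\]
from $\RZ_P\subset\R^m$ to a product of spheres, one for each minimal non-face
$J$ of $P$. Convexity shows that $\Phi$ is an embedding and that each of the
spheres is a retract of $\RZ_P$. For an infra-solvmanifold the spheres have to
be circles, and there are at most $n$ of them. So $\Phi$ is a diffeomorphism.
Besides basic topology, the argument needs only the fact that subgroups of free
groups are free.

Section~2 establishes the two properties of $\Phi$ for an arbitrary simple
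polytope. Section~3 deduces part~(i) of the theorem. Section~4 deduces part~(ii)
and ends with two remarks on smooth structures. The origins of the ideas we
borrow are indicated in each section.

\section{Minimal non-faces and products of spheres}

Let $P$ be a simple convex polytope of dimension $n\ge1$ with facets
$F_1,\dots,F_m$, and put $[m]=\{1,\dots,m\}$. Taking the affine functions that
define the facets as coordinates, we may write
\[
 P=A\cap\R^m_{\ge0},\qquad F_i=\{y\in P\mid y_i=0\},
\]
where $A\subset\R^m$ is an affine subspace of dimension $n$. Then
\[
 \RZ_P=\mu^{-1}(P)\subset\R^m,\qquad \mu(x)=(x_1^2,\dots,x_m^2),
\]
and $(\Z_2)^m$ acts by changing the signs of the coordinates.

The set $\RZ_P$ is compact and connected, since it consists of one copy of $P$
in each orthant and the copies in adjacent orthants share a facet. It is a
smooth $n$-dimensional submanifold. Indeed, given $x\in\RZ_P$, take a vertex of
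the smallest face containing $\mu(x)$. The $n$ coordinates $y_i$ vanishing at
that vertex are affine coordinates on $A$, and the others are positive at
$\mu(x)$. So near $x$ the set $\RZ_P$ is a smooth graph over the corresponding
$n$ coordinates $x_i$.

For $J\subset[m]$ and $x\in\R^m$, let $x_J=(x_j)_{j\in J}\in\R^J$, and let $S_J$
be the unit sphere of $\R^J$.

\begin{defi}[Minimal Non-face]
A set $J\subset[m]$ is a \emph{non-face} if $\bigcap_{j\in J}F_j=\emptyset$,
that is, if $y_J\ne0$ for all $y\in P$. The non-faces that are minimal under
inclusion form a set $\mathcal N$.
\end{defi}

Each $J\in\mathcal N$ has at least two elements. Moreover,
\begin{equation}\label{Equ:Cover}
 \text{every $i\in[m]$ belongs to some $J\in\mathcal N$.}
\end{equation}
To see this, take a vertex outside $F_i$. The facets through it, together with
$F_i$, give a non-face, and any non-face contained in this one includes $i$.

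For $J\in\mathcal N$ the vector $x_J$ never vanishes on $\RZ_P$. So we have
smooth maps
\[
 \varphi_J\colon\RZ_P\to S_J,\quad \varphi_J(x)=\frac{x_J}{|x_J|},
 \qquad\quad
 \Phi=(\varphi_J)\colon\RZ_P\to\prod_{J\in\mathcal N}S_J,
\]
which commute with sign changes.

\begin{lem}\label{Lem:Retract}
For each $J\in\mathcal N$, the map $\varphi_J$ has a continuous right inverse.
\end{lem}

\begin{proof}
By minimality, for each $j\in J$ there is a point $p^j\in P$ lying on all $F_i$
with $i\in J\setminus\{j\}$. Its $j$-th coordinate is nonzero; write it as
$c_j^2$ with $c_j>0$. For $u\in S_J$, the convex combination
$y=\sum_{j\in J}u_j^2\,p^j$ lies in $P$ and has $y_j=(c_ju_j)^2$ for $j\in J$.
Hence
\[
 s(u)_j=c_ju_j\quad(j\in J),\qquad s(u)_i=\sqrt{y_i}\quad(i\notin J)
\]
defines a continuous map $s\colon S_J\to\RZ_P$. The composite
$\varphi_J\circ s$ is $u\mapsto Cu/|Cu|$ with $C=\operatorname{diag}(c_j)$. This
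is a homeomorphism of $S_J$, and the lemma follows.
\end{proof}

\begin{lem}\label{Lem:Embed}
The map $\Phi$ is a smooth embedding.
\end{lem}

\begin{proof}
Fix $x\in\RZ_P$ and put $y=\mu(x)$.

\smallskip
\textbf{Claim:} If a vector $w$ is parallel to $A$ and $w_J\in\R\,y_J$ for all
$J\in\mathcal N$, then $w=0$.

\smallskip
Otherwise the ray $y+tw$, $t\ge0$, has a last point $z$ in the compact set $P$,
and there is an index $i$ with $z_i=0$ and $w_i<0$. By~\eqref{Equ:Cover}, some
$J\in\mathcal N$ contains $i$. Both $z_J$ and $w_J\neq0$ lie on the line
$\R\,y_J$, so $z_J$ is a multiple of $w_J$. Comparing $i$-th coordinates gives
$z_J=0$. This is impossible for a non-face, which proves the claim.

\smallskip
If $\Phi(x')=\Phi(x)$, then $x'_J=c_Jx_J$ with $c_J>0$ for all
$J\in\mathcal N$. The vector $w=\mu(x')-\mu(x)$ has $w_J=(c_J^2-1)y_J$. By the
claim every $c_J$ is $1$, so $x'=x$ by~\eqref{Equ:Cover}.

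If a tangent vector $v$ at $x$ has $d\Phi_x(v)=0$, then $v_J=c_Jx_J$ with
$c_J\in\R$ for all $J\in\mathcal N$. The vector $w=d\mu_x(v)$ is parallel to $A$
and has $w_J=2c_Jy_J$. By the claim every $c_J$ is $0$, so $v=0$
by~\eqref{Equ:Cover}. Thus $\Phi$ is an injective immersion of a compact
manifold.
\end{proof}

\begin{rem}
Maps from moment-angle manifolds to spheres associated with non-faces are
considered in~\cite[Section~4.8]{BE}. Lemma~\ref{Lem:Retract} is an explicit
case of the known principle that a full subcomplex gives a retract of a
polyhedral product (see~\cite{DS}). We do not know a reference for
Lemma~\ref{Lem:Embed}. It is this lemma that replaces the smoothing theory
in~\cite{KMY}.
\end{rem}

\section{Real moment-angle manifold and infra-solvmanifold}

Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} showed that a moment-angle
complex is rationally elliptic or hyperbolic according to whether or not its
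minimal non-faces are pairwise disjoint. Claim~2 below is an analogue of their
dichotomy for the fundamental group. Claim~1 is the well-known easy half of the
asphericity criterion in~\cite{DJS}.

\begin{prop}\label{Prop:Torus}
Suppose $\RZ_P$ is aspherical and $\pi_1(\RZ_P)$ has no nonabelian free
quotient. Then $\mathcal N$ is a partition of $[m]$ into $n$ pairs, $P$ is
combinatorially an $n$-cube, and $\Phi\colon\RZ_P\to T^n$ is an equivariant
diffeomorphism.
\end{prop}

\begin{proof}
\textbf{Claim 1:} Each $J\in\mathcal N$ has exactly two elements.

\smallskip
By Lemma~\ref{Lem:Retract}, the group $\pi_{|J|-1}(\RZ_P)$ maps onto
$\pi_{|J|-1}(S_J)\cong\Z$. Asphericity forces $|J|=2$.

\smallskip
\textbf{Claim 2:} The members of $\mathcal N$ are pairwise disjoint.

\smallskip
Suppose $J=\{i,j\}$ and $J'=\{i,k\}$ lie in $\mathcal N$, with $j\ne k$. Let
$\alpha,\alpha'\in H^1(\RZ_P;\Q)$ be the pullbacks of a generator of
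$H^1(S^1;\Q)$ under $\varphi_J$ and $\varphi_{J'}$. They are nonzero by
Lemma~\ref{Lem:Retract}. Changing the sign of $x_j$ negates $\alpha$ and fixes
$\alpha'$, so they are linearly independent.

Both $\varphi_J$ and $\varphi_{J'}$ factor through the projection
$f(x)=(x_i,x_j,x_k)$ of $\RZ_P$ to
\[
 U=\R^3\setminus\bigl(\{x_i=x_j=0\}\cup\{x_i=x_k=0\}\bigr).
\]
Hence $\alpha$ and $\alpha'$, viewed as homomorphisms $\pi_1(\RZ_P)\to\Q$,
factor through the image $E$ of $f_*\colon\pi_1(\RZ_P)\to\pi_1(U)$. The space
$U$ deformation retracts to a $2$-sphere with four punctures, so $\pi_1(U)$ and
its subgroup $E$ are free. Since $E$ has two independent homomorphisms to $\Q$,
its rank is at least two. This contradicts the hypothesis and proves Claim~2.

\smallskip
By~\eqref{Equ:Cover} and the two claims, $\mathcal N$ is a partition of $[m]$
into $q$ pairs for some $q$. Choose one index from each pair. The resulting set
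contains no member of $\mathcal N$, so the corresponding $q$ facets meet. As $P$
is simple, $q\le n$. By Lemma~\ref{Lem:Embed}, $\Phi$ embeds the closed
$n$-manifold $\RZ_P$ in $T^q$. Therefore $q=n$, the image is open and closed,
and $\Phi$ is a diffeomorphism. Finally, a set of facets has a common point
exactly when it contains none of the $n$ pairs. So $P$ has the face lattice of
the $n$-cube.
\end{proof}

An \emph{infra-solvmanifold}, as defined in~\cite[Section~3]{KMY}, is a compact
quotient $\Gamma\backslash G$. Here $G$ is a connected, simply connected
solvable Lie group, $K$ is a maximal compact subgroup of
$\operatorname{Aut}(G)$, and $\Gamma\subset G\rtimes K$ is a discrete subgroup
that acts freely on $G$ and contains $\Gamma\cap G$ with finite index. Since $G$
is contractible, this manifold is aspherical, and its fundamental group
$\Gamma$ is virtually solvable. We need only these two properties, which also
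hold under the other customary definitions. A virtually solvable group has no
nonabelian free quotient, so we obtain the following.

\begin{cor}\label{Cor:Torus}
The conclusions of Proposition~\ref{Prop:Torus} hold if $\RZ_P$ is aspherical
with virtually solvable fundamental group. In particular, they hold if $\RZ_P$
is homeomorphic to an infra-solvmanifold.\qed
\end{cor}

\section{Small cover and real Bott manifold}

A \emph{real Bott manifold} of dimension $0$ is a point. One of dimension $n$ is
the projectivization of a sum of two real line bundles over a real Bott manifold
of dimension $n-1$. Small covers over cubes are known to be of this form
(see~\cite{MP,CMS}). We include a direct proof of the smooth statement that we
need. Its combinatorial step is the triangularity lemma of Masuda and
Panov~\cite{MP}, in the language of directed graphs used by Choi~\cite{Choi}.

Let $(a_i,b_i)\in\R^2$ be the coordinates on the $i$-th circle of $T^n$, and let
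$(\Z_2)^{2n}$ act by changing the signs of these $2n$ coordinates. An element
has a fixed point unless it is antipodal on some circle.

\begin{lem}\label{Lem:Bott}
If a subgroup $H\subset(\Z_2)^{2n}$ of order $2^n$ acts freely on $T^n$, then
$T^n/H$ is diffeomorphic to a real Bott manifold.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By freeness, only the
identity of $H$ preserves every $a_i$. Since $|H|=2^n$, it follows that $H$ has
a basis $h_1,\dots,h_n$ in which $h_j$ negates $a_j$ and no other $a_i$. By
freeness again, $h_j$ negates $b_j$. Draw an arrow $j\to i$ when $i\ne j$ and
$h_j$ negates $b_i$.

Suppose there is a directed cycle, and let $C$ be the vertex set of a shortest
one. Each $i\in C$ receives exactly one arrow from $C$, since a second arrow
would give a shorter cycle. Thus $\prod_{j\in C}h_j\ne1$ preserves $b_i$ for
$i\in C$, as exactly two of its factors negate $b_i$. It also preserves $a_i$
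for $i\notin C$. So it has a fixed point, a contradiction.

Hence some index, say $n$, has no outgoing arrow. Then $h_n$ is antipodal on the
last circle and trivial on the others. The group
$H'=\langle h_1,\dots,h_{n-1}\rangle$ fixes the point $(1,0)$ of the last circle,
so it acts freely on $T^{n-1}$. By induction $B=T^{n-1}/H'$ is a real Bott
manifold, and
\[
 T^n/H=(T^{n-1}\times\R\mathbb P^1)/H'=\mathbb P(\underline{\R}\oplus L).
\]
Here $\underline{\R}$ is the trivial line bundle over $B$, and
$L=(T^{n-1}\times\R)/H'$, where $H'$ acts on $\R$ as it does on $b_n$.
\end{proof}

\begin{cor}\label{Cor:Bott}
A small cover $M$ that is aspherical with virtually solvable fundamental group
is diffeomorphic to a real Bott manifold. In particular, this holds if $M$ is
homeomorphic to an infra-solvmanifold.
\end{cor}

\begin{proof}
Write $M=\RZ_P/H$, where $H$ acts freely and $|H|=2^{m-n}$. The covering space
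$\RZ_P$ is also aspherical with virtually solvable fundamental group. By
Corollary~\ref{Cor:Torus}, $m=2n$ and $\Phi$ induces a diffeomorphism
$M\to T^n/H$. Now apply Lemma~\ref{Lem:Bott}.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Main}. The converses hold because
tori and real Bott manifolds carry flat metrics (see~\cite{KM}). The following
remarks are not needed for the proof.

\begin{rem}\label{Rem:Smooth}
The theorem covers every smooth, locally standard structure whose orbit space is
diffeomorphic, as a manifold with corners, to a convex polytope. Indeed, take
this polytope as $P$ and, for a small cover, lift the structure to $\RZ_P$. Each
point is then the center of a coordinate ball $(u_1,\dots,u_n)$ on which the
isotropy group changes the signs of $u_1,\dots,u_k$, and for which
$(u_1^2,\dots,u_k^2,u_{k+1},\dots,u_n)$ is a smooth chart of $P$. If $F_i$ is
given by $u_s=0$, then $y_i=u_s^2g$ with $g$ smooth and positive. So
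$x_i=\pm u_s\sqrt g$, and the sign is constant because $x_i$ is odd in $u_s$.
The nonvanishing coordinates $x_i=\pm\sqrt{y_i}$ are smooth as well. Conversely,
$g$ and $u_{k+1},\dots,u_n$ are smooth functions of $y=\mu(x)$, so $u$ is a
smooth function of $x$. Hence the structure coincides with the one given by the
quadrics.
\end{rem}

\begin{rem}\label{Rem:Exotic}
It is also asserted in~\cite[Section~3]{KMY} that \emph{all} equivariant smooth
structures are equivariantly diffeomorphic to this one. We neither use nor claim
that assertion. The results quoted for it, \cite[Corollary~5.3]{Wiem}
and~\cite[Corollary~1.3]{Davis14}, concern the orbit spaces of
Remark~\ref{Rem:Smooth}, and both of those papers point out that arbitrary
smoothings involve the smooth four-dimensional Poincar\'e conjecture.

The same issue would arise in Theorem~\ref{Thm:Main} if arbitrary equivariant
smoothings were allowed. Let $\Sigma^\circ$ be a homotopy $4$-sphere with an open
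ball removed. Take a ball in $T^4$ whose $(\Z_2)^8$-translates are disjoint, and
replace these translates equivariantly by copies of $\Sigma^\circ$. By
Freedman's theorem~\cite{Fr}, $\Sigma^\circ$ is homeomorphic to a ball, so we get
an equivariant smooth structure on $T^4$. If it is diffeomorphic to the flat
torus, then $\Sigma^\circ$ lifts to the universal cover and embeds smoothly in
$\R^4$. Homotopy spheres with no such embedding have recently been announced;
see~\cite{Exotic}, where they are inserted in $T^4$ to obtain exotic tori. If
that announcement is correct, the theorem cannot be extended to arbitrary
equivariant smoothings.
\end{rem}

\end{document}
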